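# Global parametrization of conic and SG-Lagrangians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the germ of a phase function along its critical set extends, after stabilization, to all values of the phase variables without new critical points, and we classify the extensions. We treat Hörmander's homogeneous phase functions over any compact manifold, and admissible SG-phase functions on $\mathbb R^d\times\mathbb R^s$, including Lagrangians that meet the corner. In both cases the extensions are governed by a sheaf of spectra and by the stable $h$-cobordism space of a point.

## 1. Introduction

Hörmander's calculus [Hö] rests on two local facts. A conic Lagrangian $\Lambda\subset T^*X\setminus 0$ is locally of the form
$$\Lambda_\varphi=\{(x,\nabla_x\varphi):\nabla_\theta\varphi=0\},$$
and two such parametrizations are related by adding quadratic forms and changing the phase variables. Coriasco and Schulz [CS] established versions of both facts for SG-Lagrangians, which lie in the boundary of $\mathbb B^d\times\mathbb B^d$ and may meet its corner. The associated distributions were studied in [CDS].

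The tempered oscillatory integrals of [CS] are, however, defined with a phase function on all of $\mathbb R^d\times\mathbb R^s$. This raises the global question: which Lagrangians have one real non-degenerate phase function of this kind, and how many do they have?

The first step is to find a germ $g$ of the phase function along the whole critical set. Classically, this is a problem about the stable Gauss map [Hö, Gi, La]. The second step is to extend $g$ without creating critical points, and this is the problem we solve. An extension $\varphi$ has an evident invariant. The stable homotopy types of the sets $\{\varphi(x,\cdot)<0\}$ form a sheaf of spectra, whose microstalks are trivialized by $g$. We call such an object a *framed sheaf*.

The closest earlier result is due to Courte and Shende [CoSh]. They prove that tame generating functions of closed Legendrians in a 1-jet bundle are classified by the germ, the sheaf and an identification of the two microlocalizations. The form of our invariant is theirs. For the phase functions of microlocal analysis this invariant is not complete, and we find the exact defect. Let $\mathcal H$ be the stable smooth $h$-cobordism space of a point.

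- For homogeneous phase functions over a compact manifold $X$, the stable extensions with a given framed sheaf are the sections of a fibration over $X$ whose fibre has the Postnikov stages of $\mathcal H$ (Theorem 4.3). Over a ball, stable equivalence classes correspond bijectively to framed sheaves.
- For SG-phase functions on $\mathbb R^d\times\mathbb R^s$, the invariant is a pair of framed sheaves, one for each boundary face. There is exactly one further obstruction, in $\pi_{d-1}\mathcal H$, and the ambiguity is $\pi_d\mathcal H$ (Theorem 5.2). The obstruction group vanishes for $d=1,2,4,6,8$.

No genericity is assumed, and the germ may be degenerate. The proofs do not use the theorem of [CoSh].

For the empty Lagrangian, the prototypes of Theorem 4.3 are Waldhausen's fibration $\mathcal H\to\mathcal T\to BG$ of the space of tubes [Wa] and the smoothing theorem of Dwyer, Weiss and Williams [DWW]. Torsion invariants of Legendrians defined through generating functions are studied in [AIS]. We pass from local to global statements by Gromov's method of flexible sheaves [Gr].

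Section 2 introduces spaces of phase functions and their stabilization. Section 3 defines framed sheaves and describes them microlocally. The main theorems are proved in Sections 4 and 5. The Appendix states the topological results that we quote.

## 2. Preliminary definitions and results

### 2.1. Phase functions with prescribed germ

Let $X$ be a compact manifold, possibly with boundary. Let $Y$ be either the sphere $S^n\subset\mathbb R^{n+1}$ or the hemisphere $\{\rho\ge0\}$, where $\rho$ is the first coordinate. The hemisphere is needed only in Section 5. Functions of $\gamma\in Y$ are extended homogeneously of degree one.

A zero of $f\in C^\infty(X\times Y)$ is *singular* if $d_\gamma f=0$ there. By Euler's identity, the critical set of the homogeneous phase function $f$ is the cone over its singular zeros.

**Definition 2.1.** A *germ* consists of a closed set $C\subset X\times Y$ and a smooth real function $g$ near $C$, which vanishes on $C$ and has no singular zeros off $C$. If $Y$ is a hemisphere, we also fix a function $b$ on $X\times\partial Y$, equal to $g$ near $C$, whose singular zeros lie in $C$.

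A *solution* is a smooth function on $X\times Y$ that equals $g$ near $C$, equals $b$ on $X\times\partial Y$, and has no singular zeros off $C$.

Suppose that $Y=S^n$ and that $g$ is a non-degenerate phase function whose critical cone, the cone over $C$, is mapped diffeomorphically onto $\Lambda$. Then the solutions are precisely the global parametrizations of $\Lambda$ that extend $g$.

Spaces of functions are understood as simplicial sets of smooth families, and "equivalence" means weak homotopy equivalence. The solutions with a given negative set form a convex set, so we pass freely between functions and domains.

For compact $Z\subset X$, let $\mathcal P_0(Z)$ be the space of solutions defined near $Z\times Y$. Restriction to a compact $Z'\subset Z$ is a fibration. Indeed, the conditions are pointwise in $x$, so a homotopy $f_z$ given near $Z'$ extends as $f_{\chi(x)z}$, with a cut-off function $\chi$. Hence $\mathcal P_0$ is a sheaf of spaces (A.4). A solution on one fibre extends to nearby fibres by a convex choice, so the stalk at $x$ is the space of solutions on $\{x\}\times Y$.

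### 2.2. Stabilization

Choose a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$, $\chi=0$ on $[3,\infty)$ and $-1\le\chi'\le0$. Choose a smooth even $q$ with $q(w)=w^2$ on $[0,1]$, $q'\ge1$ on $[1,\infty)$ and $q(w)=2w$ on $[3,\infty)$. Set
$$k_\pm(a,w)=\chi\Big(\frac{|w|}{1+a^2}\Big)a\pm q(w),\qquad 
\sigma_\pm f(\gamma,u)=|\gamma|\,k_\pm\Big(\frac{f(\gamma)}{|\gamma|},\frac u{|\gamma|}\Big).$$
Near the poles $\gamma=0$ this equals $\pm2|u|$, so it is smooth. Near $u=0$ it is the usual stabilization $f\pm u^2/|\gamma|$. In the chart $|\gamma|=1$, $u=w$, we have
$$\sigma_\pm f=f\pm p,\qquad p=w^2\ \text{ for }|w|\le1,\qquad w\,\partial_wp>0\ \text{ for }w\ne0, \tag{2.1}$$
where $p$ is even in $w$ and tends to infinity with $|w|$. Thus $\sigma_\pm$ creates no singular zeros. It also preserves inequalities between functions, since $\partial_ak_\pm\ge0$.

Put $\sigma=\sigma_-\sigma_+\sigma_+$. The unequal signs will place us in the range of general position. Let $\mathcal P_j$ be the sheaf of solutions for the germ $\sigma^jg$, with $C$ lying in the equator, and set $\mathcal P=\operatorname{colim}_j\mathcal P_j$.

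Components of $\mathcal P(X)$ are called *stable classes*. For $Y=S^n$, two solutions are in the same class exactly when, after stabilization, they differ by a homogeneous fibre-preserving isotopy fixed near the critical cone. Along a path $f_z$, such an isotopy is generated by $-\partial_zf\,\nabla_\gamma f/|\nabla_\gamma f|^2$.

*Remark 2.2.* Sections 2 to 4 also apply to the operations $f\mapsto\sigma_\pm(f+t\rho)-t\rho$, with $t$ a function of $x$. These have the same properties.

### 2.3. Blocks

Fix $x\in X$, omit it from the notation, and put $K=C_x$. A *block* is a compact codimension zero submanifold $B\subset Y$ which is a neighbourhood of $K$ inside the domain of $g$. Its frontier is required to be transverse to $\{g=0\}$, to $\partial Y$ and to their intersection. By Sard's theorem there are arbitrarily small blocks. A block remains one for nearby $x$.

For a solution $f$ equal to $g$ near $B$, put
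$$E=\overline{Y\setminus B},\quad P=E\cap\{f\le0\},\quad P^+=E\cap\{f\ge0\},\quad M=P\cap P^+,\quad L=P\cap\partial E,$$
and $U=\{f<0\}$. Up to homotopy we identify $P$ and $L$ with their parts in $U$. Let $\hat B$ be $B$ with a cone attached along $\partial Y$, so that $\hat B=B$ for a sphere.

Writing $\mathbf c(Z\to Z')$ for the cofibre of $\Sigma^\infty_+Z\to\Sigma^\infty_+Z'$, we define spectra
$$R=\mathbf c(L\to\hat B),\quad Q=\mathbf c\big(U\cap(B\cup\partial Y)\to\hat B\big),\quad T=\mathbf c(P\to *),\quad F=\mathbf c(U\to *). \tag{2.2}$$
The spectra $R$ and $T$ are finite, $R$ and $Q$ do not depend on $f$, and
$$F\simeq Q\sqcup_RT. \tag{2.3}$$

Let $r$ be the inward coordinate on a thin collar of the frontier of $B$, with $\partial_r$ tangent to $\partial Y$. Choose $h\ge0$ on $B$, vanishing exactly on the frontier, with $\partial_rh>|\partial_rg|$ on the collar and $h>|g|$ elsewhere. The *thickening* of $B$ is
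$$B'=\{(\gamma,w):\gamma\in B,\ p\le h\}.$$
Since $g$ vanishes on $K$, there are arbitrarily small thickenings. Primes denote the objects attached to $B'$ and $\sigma_\pm f$, and $S$ denotes unreduced suspension.

**Lemma 2.3.** *The set $B'$ is a block, and $\hat B'\simeq\hat B$.*

1. *For $\sigma_+$ we have $E'\simeq SE$, $P'^+\simeq SP^+$, $P'\simeq P$ and $M'\simeq P\cup_MP$. The spectra (2.2) are unchanged.*
2. *For $\sigma_-$ the same four equivalences hold with $P$ and $P^+$ exchanged. The spectra (2.2) are suspended.*

*Proof.* The zeros of $g\pm h$ lie in the collar, where $\partial_r(g\pm h)\neq0$. This gives the transversality required of a block. The set $B'$ retracts onto $B$ along $w$.

Consider $\sigma_+$. The halves $w\ge0$ and $w\le0$ of $E'$ and of $P'^+$ contract to the poles, and they meet in $E$ and $P^+$ respectively. Over $E$, the set $P'$ is a family of intervals over $P$. Over $B$, it consists of two families of intervals over $D=\{g+h\le0\}$, and $D$ is a collar attached to $L$. Hence the equatorial inclusion $P\subset P'$ is an equivalence, and $M'$ consists of two copies of $P\cup D$ glued along $M$. The same description shows that the equatorial inclusion is an equivalence for the other spaces in (2.2).

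For $\sigma_-$, replace $f$ by $-f$ to obtain the four equivalences. On each half, $U'$ and $P'$ are contractible. The parts of $L'$ and $U'$ lying in that half of $B'$ are equivalent to $\{g<h\}$, and hence to $B$. The same statements hold inside $\partial Y'$. So each map in (2.2) is an equivalence on both halves. By Mayer–Vietoris, its cofibre is the suspension of the cofibre on the equator. ∎

**Lemma 2.4.** *Apply $\sigma^j$, with $j\ge3$, and thicken the block at each step. Then:*

- *$E$ is $(3j-2)$-connected and $P^+$ is $(2j-2)$-connected;*
- *$P$ and $M$ are $(j-2)$-connected, and $(P,M)$ is $(2j-1)$-connected;*
- *$P$, of dimension $n+3j$, is built from a collar of $L$ with handles of index at most $n+j$.*

*Proof.* The claims for $E$, $P^+$ and $P$ follow by counting suspensions. The formula for $M'$ and van Kampen's theorem show that $M$ is simply connected. By excision, $H_i(P,M)=H_i(E,P^+)=0$ for $i\le2j-1$. Now apply the Hurewicz theorem and A.1. ∎

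## 3. Sheaves associated with phase functions

### 3.1. Framed sheaves

Sheaves take values in spectra, and $\mathbb S$ is the sphere spectrum. For an open set $O\subset X\times Y$, let $\mathbb S[O]$ be the sheaf on $X$ obtained by applying $\Sigma^\infty_+$ to the spaces of local continuous sections of $O\to X$. Its stalk at $x$ is $\Sigma_+^\infty O_x$. For a solution $f$ and a neighbourhood $O$ of $C$, put
$$F_f=\operatorname{cofib}\big(\mathbb S[\{f<0\}]\to\mathbb S_X\big),\qquad Q_O=\operatorname{cofib}\big(\mathbb S[O\cap\{g<0\}]\to\mathbb S[O]\big).$$
For small $O$ there is a canonical map $Q_O\to F_f$.

If $Y$ is a hemisphere, the boundary gives a map $Q_O^\partial\to F^\partial:=F_b$. In that case we replace $Q_O$ by the pushout $F^\partial\sqcup_{Q^\partial_O}Q_O$. We write $Q_B$ for $Q_O$ when $O$ is, near $x$, the product with the interior of a block $B$. Its stalk at $x$ is the spectrum $Q$ of (2.2).

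**Definition 3.1.** A *framed sheaf* is a sheaf $F$ on $X$ together with a global section $e$ of $\operatorname{colim}_O\mathcal Map(Q_O,F)$, subject to the following condition. Near each point, $e$ is represented by a map $Q_B\to F$ whose cofibre is locally constant with finite stalks.

In the hemisphere case this makes sense for any framed sheaf $F^\partial$ of the boundary germ, and we say that $F$ is framed *relative to* $F^\partial$.

The condition does not depend on $B$. By transversality, the region between two nested blocks, together with its negative part, is a trivial bundle near $x$. For the same reason, $F_f$ is a framed sheaf. The spaces of framed sheaves and their isomorphisms form a sheaf of spaces $\mathcal S$ on $X$.

**Lemma 3.2.**

1. *The assignment $f\mapsto F_f[-j]$, for $f\in\mathcal P_j$, defines a map $\Psi:\mathcal P\to\mathcal S$.*
2. *The stalk $\mathcal S_x$ is the colimit, over blocks, of the spaces of spectra under $(Q_B)_x$ with finite cofibre.*

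*Proof.* (1) The equatorial inclusion and the Mayer–Vietoris map of Lemma 2.3 are natural in $O$ and $f$. They are equivalences for $F_f$, and for $Q_O$ on a cofinal system of thickenings. They therefore identify the framed sheaves for $\sigma g$ with those for $g$, and give $F_{\sigma f}\simeq F_f[1]$.

A simplex of solutions gives a framed sheaf on $X\times\Delta^k$, for the pulled-back germ. Locally, any such sheaf is an extension of a locally constant sheaf by a pull-back from $X$. It is therefore constant along $\Delta^k$, and pull-back identifies $\mathcal S(X)$ with $\mathcal S(X\times\Delta^k)$. The same holds over subsets of $X$, which gives the map of sheaves of spaces.

(2) If $G$ is a finite spectrum and $A$ is a sheaf, then $\mathcal Map(G_X,A)_x=\operatorname{Map}(G,A_x)$. Apply this to the constant cofibre $G$. Taking $A=Q_B[1]$ classifies the objects, and taking $A$ to be a second framed sheaf identifies the morphisms. ∎

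### 3.2. The non-degenerate case

Let $Y=S^n$, let $\partial X=\emptyset$, and let $g$ parametrize $\Lambda$ non-degenerately. Write $\pi:X\times Y\to X$ for the projection. The *microstalk sheaf* of $F$ is
$$m_g(F)=\big(\Gamma_{\{g\ge0\}}\pi^*F\big)\big|_C .$$

**Proposition 3.3.** *A framed sheaf is the same as a sheaf $F$ with microsupport in $\Lambda\cup 0_X$ and finite stalks outside the projection of $\Lambda$, together with an isomorphism $\mathbb S_C\simeq m_g(F)$.*

*Proof.* We use the microlocal results listed in A.5. Up to an invertible twist, $Q_O$ is the proper direct image of the constant sheaf on $O\cap\{g\ge0\}$. By adjunction, $e$ is a global section of $m_g(F)$.

Take $O$ to be given by a block. By transversality, its frontier contributes no non-zero horizontal covector to the microsupport of this constant sheaf. Its non-zero horizontal covectors are thus the positive multiples of $dg$ along $C$. Hence $Q_B$ has microsupport in $\Lambda\cup0_X$. It is simple, because $g$ is non-degenerate, and $\mu hom(Q_B,F)$ restricts to $m_g(F)$ on $\Lambda$.

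A sheaf with microsupport in $\Lambda\cup 0_X$ is microlocally $Q_B\otimes G$, where $G$ is the stalk of $m_g(F)$. So the cofibre of $Q_B\to F$ has microsupport in the zero section exactly when $F$ has microsupport in $\Lambda\cup0_X$ and $e$ freely generates every stalk of $m_g(F)$.

Finiteness of a locally constant cofibre can be tested off the projection of $\Lambda$. That set is dense, and $Q_B$ has finite stalks there. ∎

## 4. Parametrization of conic Lagrangians

### 4.1. The problem on one fibre

We keep $x$ fixed. After any number of stabilizations we may regard the current level as level zero, with a new value of $n$.

**Proposition 4.1.** *Every element of $\mathcal S_x$ is isomorphic to the image of an element of $\mathcal P_x$.*

*Proof.* By Lemma 3.2, the element is a map $Q\to F$ with finite cofibre. In particular, $F$ is bounded below.

At level $j$, choose a solution $f$ for which $P$ is a thin collar of $L$. The cofibre of $Q\to F_f$ is then $\mathbf c(\hat B\to *)$. This finite spectrum does not depend on $j$. For large $j$ it admits no essential map to $F[j+1]$, so $Q\to F[j]$ extends to $F_f$. After renaming the level, we have a map $F_f\to F$ under $Q$ with finite cofibre $G$.

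We induct on the number of cells of $G$. Its first cell $\mathbb S^m\to G$ gives a class $\alpha\in\pi_{m-1}F_f$ and a null-homotopy of $\alpha$ in $F$. By compactness, $\alpha$ comes from $T$ after shrinking the block.

Stabilize $j$ times, with $j$ large, and put $i=m+j-2$. Since $T\simeq\Sigma^\infty P[1]$, Freudenthal's theorem represents $\alpha$ by a map $S^i\to P$. By Lemma 2.4 this map compresses into $M$ and then extends to a disc in $P^+$. As $2(i+1)<n+3j$, the disc may be neatly embedded away from $\partial E$.

Add a tubular neighbourhood of the disc to $P$. The resulting solution has the cofibre of $\alpha$ as its spectrum. The null-homotopy gives a map from this spectrum to $F[j]$, under $Q$, whose cofibre has one cell fewer. ∎

Now fix a solution $f_0$ on the fibre, and let $\mathcal F_x$ be the homotopy fibre of $\mathcal P_x\to\mathcal S_x$ over its image. Take a block on which $f_0=g$ and thicken it $j$ times, as in Lemma 2.4. The subscript $0$ refers to $\sigma^jf_0$.

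Let $\mathcal H_j(B)$ be the space of solutions $f\le\sigma^jf_0$ such that:

- $f=\sigma^jf_0$ near the thickened block and near $\partial Y$;
- $P$ and $M$ are simply connected;
- the inclusion $P_0\subset P$ is a homology equivalence.

The inclusion identifies the framed sheaves, so we obtain a map $\mathcal H_j(B)\to\mathcal F_x$. Below, $c_j$ denotes numbers that depend only on $n$ and $j$ and tend to infinity with $j$.

**Proposition 4.2.** *The space $\mathcal H_j(B)$ is equivalent to the space $H(M_0)$ of $h$-cobordisms on $M_0$. The map $\mathcal H_j(B)\to\mathcal F_x$ is $c_j$-connected.*

*Proof.* **Step 1: $h$-cobordisms.** By excision and van Kampen's theorem, the region between $M_0$ and $M$ is an $h$-cobordism. An $h$-cobordism is invertible, so its embeddings into $P_0^+$ that extend the identity of $M_0$ form a contractible space. This proves the first claim. It also lets us model $\mathcal H_j(B)$ by partitions of a bicollar of $M_0$.

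In this model, $\sigma_+$ multiplies the lower part of a partition by an interval. It then includes $M_0\times I$ into the new zero set. This is the stabilization map of $h$-cobordism spaces, followed by the map induced by an inclusion of highly connected manifolds. The operation $\sigma_-$ does the same with the two sides exchanged. Both maps are $c_j$-connected by A.3.

A smaller block, chosen at any level, can be thickened inside the thickenings of the given one. After sufficiently many steps, the change of block is again an inclusion of highly connected manifolds $M_0$, and A.3 applies. Hence $\mathcal H_j(B)$ maps $c_j$-connectedly to the colimit over all levels and blocks. It remains to show that this colimit is $\mathcal F_x$.

**Step 2: reduction to finite spectra.** Let $\mathcal J(B)$ be the space of pairs consisting of a solution $f$, equal to $f_0$ near $B\cup\partial Y$, and an equivalence $T_0\to T$ under $R$.

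Consider a compact family in $\mathcal F_x$. Its functions agree with $f_0$ near a small block. They can be made to agree with $f_0$ near $\partial Y$, because the zeros of $b$ off $K$ are regular. By Lemma 3.2 and (2.3), the isomorphisms of framed sheaves are given by maps $T_0\to F_f$ under $R$.

The spectra $R$ and $T_0$ are finite, and $F_f$ is the colimit of the spectra $T$ as the block shrinks. So these maps factor through $T$ for a smaller block. Extend them by the identity on the region between the blocks. Since $T/R\simeq F_f/Q$, the resulting maps are equivalences.

Thus the family lifts to $\mathcal J(B)$ for a small block. The same argument works relative to a given lift of a subfamily.

Now stabilize and thicken $j$ times, which is allowed by Lemma 2.3. Let $\mathcal J_j$ be the resulting space, restricted to the components where $P$ and $M$ are simply connected. By Lemma 2.4, the stabilized family lies in these components. It suffices to prove that $\mathcal H_j(B)\to\mathcal J_j$ is $c_j$-connected.

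**Step 3: from stable maps to maps.** Let $N$ be $P_0$ with an open collar of $M_0$ removed. All maps from $N$ will be the identity on a collar of $N\cap\partial E$.

Let $\mathcal J'$ be the space of pairs $(f,a)$, where $f$ is as in $\mathcal J_j$ and $a:N\to U\cap E$ is a homology equivalence. We claim that $\mathcal J'\to\mathcal J_j$ is $c_j$-connected.

The target of $a$ is $(j-2)$-connected, and $N$ has relative handles of index at most $n+j$. By Freudenthal's theorem, such maps approximate, in a range growing like $j-n$, the maps
$$\Sigma^\infty_+N\to\Sigma^\infty_+P$$
over $\mathbb S$ and under $\Sigma^\infty_+L$. Equivalently, these are the maps $T_0\to T$ under $\mathbf c(L\to *)$.

The cofibre of $R\to\mathbf c(L\to*)$ is $\mathbf c(\hat B\to*)$. Its cells have dimension at most $n+2$, whereas $T$ is $(j-1)$-connected. So passing to maps under $R$ is also $c_j$-connected. This proves the claim.

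**Step 4: from maps to inclusions.** Let $\mathcal J''\subset\mathcal J'$ consist of the pairs in which $a$ is an embedding. The ambient dimension is $n+3j$, so by A.2 the square
$$\begin{array}{ccc}\mathcal J''&\longrightarrow&\operatorname{Emb}(N,E)\\ \downarrow&&\downarrow\\ \mathcal J'&\longrightarrow&\operatorname{Map}(N,E)\end{array}$$
is $c_j$-cartesian. By Lemma 2.4, $\operatorname{Map}(N,E)$ is $(2j-n-2)$-connected.

The top arrow is a fibration, by isotopy extension. Its fibre over the inclusion consists of the $f$ for which $N\subset U\cap E$ and this inclusion is a homology equivalence. Pushing along the removed collar identifies this fibre with $\mathcal H_j(B)$. Hence $\mathcal H_j(B)\to\mathcal J'$ is $c_j$-connected, which completes the proof. ∎

### 4.2. The global theorem

**Theorem 4.3.** *Let $(F,e)$ be a framed sheaf for a germ over a compact manifold $X$. The homotopy fibre of*
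$$\Psi:\mathcal P(X)\to\mathcal S(X)$$
*over $(F,e)$ is the space of sections of a fibration $\mathcal F\to X$. The fibres of $\mathcal F$ have the same Postnikov stages as $\mathcal H$. If $\mathcal F$ has a section, each of its fibrewise Postnikov stages is a trivial fibration.*

*Proof.* The homotopy fibres over subsets of $X$ form a sheaf of spaces $\mathcal F$. By Proposition 4.1, each point has a ball neighbourhood $V$ over which $\mathcal F$ has a section $f_0$. We show that $\mathcal F$ is locally constant.

Stabilize once, choose an interior zero of $f_0$ away from $C$, and shrink $V$. We obtain a family of charts in $Y$, parametrized by $V$ and disjoint from $C$, in which $f_0$ is a multiple of a coordinate. Taking products with small intervals gives such a family at every later level $j$, over the same $V$.

Inserting $h$-cobordisms in these charts defines a map
$$H(D^{n+3j-1})_V\longrightarrow\mathcal F|_V \tag{4.1}$$
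from a constant sheaf. At any $x'\in V$, choose a block disjoint from the initial chart. The stalk of (4.1) is then
$$H(D^{n+3j-1})\to H(M_0)\to\mathcal F_{x'},$$
which is $c_j$-connected by A.3 and Proposition 4.2.

Since $V$ does not depend on $j$, every Postnikov stage of $\mathcal F|_V$ is constant, with the corresponding stage of $\mathcal H$ as its value. By A.4, $\mathcal F$ is locally constant, and is the sheaf of sections of a fibration.

Suppose finally that $f_0$ is a global section. Near a pole, $\sigma_+f_0=2|u|$ for all $x$. So $\sigma f_0$ is independent of $x$ on an open set containing a regular zero. A single chart then serves for all of $X$, and (4.1) trivializes the Postnikov stages globally. ∎

**Corollary 4.4.** *Let $g$ be a non-degenerate germ of a homogeneous phase function for $\Lambda$.*

1. *A stabilization of $g$ extends to a global parametrization of $\Lambda$ if and only if there is a framed sheaf for which $\mathcal F$ has a section. The obstructions to a section lie in $H^{q+1}(X;\pi_q\mathcal H)$, $q\ge2$, with possibly twisted coefficients.*
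2. *If a framed sheaf is realized, the stable classes realizing it are the orbits of an action of $\pi_0\operatorname{Aut}(F,e)$ on $[X,\mathcal H]$.*
3. *If $\dim X\le2$, every framed sheaf is realized. If $X$ is contractible, $\Psi$ is a bijection from stable classes to isomorphism classes of framed sheaves.*

*Proof.* The space $\mathcal H$ is simply connected (A.3). Apply obstruction theory and the exact homotopy sequence of $\Psi$. ∎

*Remark 4.5.* The obstruction does occur. Take $X=S^3$ and $C=\emptyset$, and let $F$ be the local system of sphere spectra given by the non-zero element of $\pi_3BG$. A solution would realize $F$, up to shift, by a smooth bundle of compact manifolds. By [DWW], its class in $\pi_3A(*)$ would then come from $\pi_3\mathbb S$, and by [BW] it does not. One expects $\mathcal F$ to be classified in general by an $A$-theory Euler characteristic of $F$. We neither prove nor use this.

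## 5. Parametrization of SG-Lagrangians

### 5.1. Statement of the result

Identify $\mathbb B^s$ with the hemisphere $Y$ through $\theta\mapsto(1,\theta)/\langle\theta\rangle$. A real symbol $\varphi\in\mathrm{SG}^{1,1}_{\rm cl}$ corresponds to the smooth function
$$f=\varphi/(\langle x\rangle\langle\theta\rangle)\quad\text{on }\mathbb B^d\times Y.$$
Its principal symbol is the pair of restrictions $f^\psi$ to $\mathbb B^d\times S^{s-1}$ and $f^e$ to $S^{d-1}\times Y$. Every pair that agrees on the corner arises in this way [CS].

The critical set is $C=C^\psi\cup C^e$. Here $C^\psi$ is the set of singular zeros of $f^\psi$, and $C^{\psi e}$ is its part in the corner. The compact set $C^e$ consists of $C^{\psi e}$ and the fibrewise critical points of $f^e/\rho$. Admissibility, non-degeneracy and the parametrized Lagrangian depend only on the germ of the principal symbol along $C$.

Fix such a germ $g$, parametrizing an SG-Lagrangian $\tilde\Lambda$. Consider the pairs $(f^\psi,f^e)$ that equal $g$ near $C$ and have critical set exactly $C$. These are, modulo $\mathrm{SG}^{0,0}_{\rm cl}$, the admissible non-degenerate phase functions on $\mathbb R^d\times\mathbb R^s$ that extend $g$ and parametrize $\tilde\Lambda$.

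The operations $\sigma_\pm$ act on them by (2.1). Near $C$ they add $\pm\langle x\rangle u^2/\langle\theta\rangle$ to $\varphi$. Let $\mathcal P_{\rm SG}$ be the colimit under $\sigma$. As in Section 2.2, its components are the classes under stabilization and SG-isotopies of the phase variables fixed near $C$.

The level sets of $f^e/\rho$ are the zero sets of $f^e-t\rho$. Over $S^{d-1}\times\mathbb R$ we therefore consider the germ $g^e-t\rho$ along
$$\hat C=\{(\omega,t,\gamma):(\omega,\gamma)\in C^e,\ g^e=t\rho\}.$$
This set contains $C^{\psi e}\times\mathbb R$. Its other points have bounded $t$, since $t=\partial_\rho g^e$ at critical points near the boundary.

**Definition 5.1.** A *framed pair* consists of a framed sheaf $F^\psi$ on $\mathbb B^d$ for $g^\psi$, and a sheaf $F^e$ on $S^{d-1}\times\mathbb R$ for $g^e-t\rho$. The sheaf $F^e$ is framed relative to the pull-back $F^\partial$ of $F^\psi|_{S^{d-1}}$. We require that $F^\partial\to F^e$ be an isomorphism for $t\ll0$, and that $F^e=0$ for $t\gg0$.

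A phase function gives the framed pair $(F_{f^\psi},F_{f^e-t\rho})$. Indeed, for large $|t|$ the function $f^e-t\rho$ is monotone in $\rho$ on a collar of $\partial Y$ and has constant sign off the collar. Its negative set therefore retracts to the boundary for $t\ll0$, and is contractible for $t\gg0$.

**Theorem 5.2.** *Each framed pair has an obstruction $\tau\in\pi_{d-1}\mathcal H$, defined up to automorphisms of this group, with the following properties.*

1. *The pair comes from an admissible non-degenerate SG-phase function on some $\mathbb R^d\times\mathbb R^{s+3j}$, extending $\sigma^jg$ and parametrizing $\tilde\Lambda$, if and only if $\tau=0$.*
2. *If $\tau=0$, the stable classes of such phase functions are the orbits of the automorphism group of the pair on a set in bijection with $\pi_d\mathcal H$.*

*In particular, every framed pair is realized when $d\in\{1,2,4,6,8\}$. The framed pair determines the stable class when $d\in\{1,3,5,7\}$.*

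### 5.2. The exit face

Theorem 4.3 concerns arbitrary families of domains, whereas the sublevel sets of $f^e/\rho$ increase with $t$. We first show that this difference is immaterial.

Fix $\omega$, a level of stabilization and the boundary value $b$. Put $K=C^e_\omega$. Let $\mathcal X$ be the convex space of functions on $Y$ with boundary value $b$ and germ $g^e$ along $K$.

For a compact interval $J\subset[-\infty,\infty]$, let $\mathcal X(J)\subset\mathcal X$ consist of the $f$ such that $f-t\rho$ has no singular zero off $K$ for finite $t\in J$. Let $\mathcal X^\sharp(J)$ be the space of smooth families $f_t\in\mathcal X(\{t\})$, defined for $t$ near $J$.

**Lemma 5.3.** *The inclusion $\mathcal X([-\infty,\infty])\to\mathcal X^\sharp([-\infty,\infty])$ of the constant families is an equivalence.*

*Proof.* The critical points of $f/\rho$ off $K$ stay away from $K$ and from $\partial Y$, so their values form a compact set. Hence $\mathcal X(J)$ is the colimit of the $\mathcal X(J')$ over neighbourhoods $J'$ of $J$. The same holds for $\mathcal X^\sharp$, and the two spaces are equivalent when $J$ is a point.

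Both satisfy the gluing property
$$\mathcal X([t_1,t_3])\simeq\mathcal X([t_1,t_2])\times^h_{\mathcal X(\{t_2\})}\mathcal X([t_2,t_3]). \tag{5.1}$$
For $\mathcal X^\sharp$ this follows as in Section 2.1.

For $\mathcal X$, identify functions that have the same slab $\overline{\bigcup_{t\in J}\{f=t\rho\}}$ and agree near it. The equivalence classes are convex, so this does not change the homotopy type. After the identification, (5.1) is a strict fibre product: two functions that agree near $\{f=t_2\rho\}$ can be glued along that set.

It remains to see that restriction to the level $t_2$ is a fibration. For a deformation $f_z$, write $\partial_zf=\rho a$, where $a$ is smooth and vanishes near $K$. Near the level set and away from $K$, choose a vertical vector field $Z$ with $\rho Z(f/\rho)=1$. Near $\partial Y$ this is possible with $Z\rho=0$, because the zeros of $b$ off $K$ are regular.

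Cut off the field $-\rho aZ$ outside a neighbourhood of the level set. Its flow fixes $\partial Y$ and a neighbourhood of $K$, and induces the given deformation of $f/\rho$ near that level. Applying the flow to the whole function gives the required lift.

Now let $\Phi(J)$ be the homotopy fibre of $\mathcal X(J)\to\mathcal X^\sharp(J)$ over a fixed global family. By (5.1), $\Phi$ turns subdivisions into products. Its colimit over the neighbourhoods of any point is contractible. By compactness, $\Phi([-\infty,\infty])$ is non-empty, and every sphere in it becomes null on each piece of some subdivision. It is therefore contractible. ∎

The members of $\mathcal X(\{t\})$ have a prescribed germ along all of $K$. Theorem 4.3 prescribes it only along $K_0=K\cap\{g^e=t\rho\}$.

**Lemma 5.4.** *For finite $t$, forgetting the germ along $K\setminus K_0$ is an equivalence after passing to the colimit under $\sigma$.*

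*Proof.* Take a family $f_z-t\rho$, $z\in D^q$, which has the prescribed germ along $K_0$, and along all of $K$ for $z\in\partial D^q$. Choose a common block $B$ around $K_0$.

The set $K\cap E$ splits into two compact parts according to the sign of $g^e-t\rho$. Neither part meets $\partial Y$. Enclose them in thin compact submanifolds $A^\pm\subset E$, on which the boundary members of the family equal $g^e-t\rho$ and have sign $\pm$.

Stabilize $j$ times. The dimension of $A^\pm$ stays fixed, while $E$, $P$ and $P^+$ become arbitrarily highly connected by Lemma 2.4. We can therefore homotope the inclusions of $A^-$ and $A^+$ into the negative and positive sets of the $z$-th function. The homotopy is relative to $\partial D^q$ and to a neighbourhood of $\partial E$. By general position it may be taken through embeddings of $A^-\sqcup A^+$.

By isotopy extension, the family deforms to one with the correct signs on $A^\pm$. Linear interpolation near $K\cap E$ then restores the prescribed germ without creating zeros. So all relative homotopy groups vanish in the colimit. ∎

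### 5.3. Proof of Theorem 5.2

Let $\mathcal G$ be the homotopy fibre of the map from $\mathcal P_{\rm SG}$ to the space of framed pairs, over the given pair.

**The interior face.** The map $(f^\psi,f^e)\mapsto f^\psi$ is a fibration. To see this, note that a deformation of $f^\psi$ satisfies
$$\partial_zf^\psi+Zf^\psi=cf^\psi$$
for a vertical vector field $Z$ and a function $c$, both vanishing near $C$. Extend $Z+c\rho\partial_\rho$ into a thin collar of $\partial Y$, and transport $f^e/\rho$ by its flow. This lifts the deformation.

Consequently $\mathcal G$ fibres over the homotopy fibre of $\Psi$ on $\mathbb B^d$. By Theorem 4.3, this base is non-empty and simply connected. Fix a point of it, that is, a solution $f^\psi$ realizing $F^\psi$, and let $\mathcal G^e$ be the fibre above it. Then
$$\pi_0\mathcal G\cong\pi_0\mathcal G^e .$$

**The exit face.** The space $\mathcal G^e$ consists of the functions $f^e$ with boundary value $f^\psi|_{S^{d-1}\times S^{s-1}}$ that realize $F^e$.

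Both the functions $f^e$ and the families $f^e_t$ form sheaves of spaces on $S^{d-1}$, as in Section 2.1. By Lemma 5.3 and A.4, we may replace functions by families. By Lemma 5.4, applied to stalks on $S^{d-1}\times[-\infty,\infty]$, we may prescribe their germ along $\hat C$ only.

Thus $\mathcal G^e$ is the space of sections of a sheaf $\mathcal F$ on this closed cylinder. Over $S^{d-1}\times\mathbb R$ it is locally constant, by the proof of Theorem 4.3 and Remark 2.2.

**The ends of the cylinder.** At $t=\pm\infty$ the space of functions is convex. The space of framed sheaves satisfying the end condition of Definition 5.1 is contractible there as well.

For $t\gg0$ this holds because $F^e=0$. For $t\ll0$ the function $g^e-t\rho$ increases with $\rho$ near $C^{\psi e}$. Hence $F^\partial\to Q_O$ is an equivalence for product neighbourhoods $O$, and the framing is determined by the isomorphism $F^\partial\simeq F^e$.

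So $\mathcal F$ has contractible stalks at both ends. The ends determine two sections $s_-$ and $s_+$ of the fibration $\mathcal F|_{S^{d-1}\times\{0\}}$, and $\mathcal G^e$ is the space of paths from $s_-$ to $s_+$.

**Conclusion.** Since this fibration has a section, its Postnikov stages are trivial by Theorem 4.3. Through any range, its space of sections is therefore $\operatorname{Map}(S^{d-1},\mathcal H)$. As $\mathcal H$ is a simply connected infinite loop space, this mapping space has
$$\pi_0=\pi_{d-1}\mathcal H,\qquad\pi_1=\pi_d\mathcal H\quad\text{at every base point}.$$
Set $\tau=[s_+]-[s_-]$. It does not depend on $f^\psi$, because the base of the fibration of $\mathcal G$ is connected.

The space $\mathcal G$ is non-empty exactly when $\tau=0$, and then $\pi_0\mathcal G\cong\pi_d\mathcal H$. The exact homotopy sequence gives (2). The last assertions follow from the values listed in A.3. ∎

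*Example 5.5.* Take the phase function $x\cdot\theta$ of $\delta_0$. Here $F^e=0$, and $F^\psi$ is the skyscraper sheaf $\mathbb S$ at the origin. The automorphism space of the pair is the fibre of
$$GL_1\mathbb S\to\operatorname{Map}(S^{d-1},GL_1\mathbb S).$$
Its group of components is $\pi_d\mathbb S$, which is finite. If $4\mid d$, then $\pi_d\mathcal H$ is infinite. In that case infinitely many stable classes, relative to the germ, share the germ and the sheaves of $x\cdot\theta$.

## Appendix A. Results from topology

**A.1. Handles** [Wl]. Let $P$ be a compact $m$-manifold whose boundary is the union of two codimension zero pieces $M$ and $L$. If $(P,M)$ is $k$-connected and $k\le m-4$, then $P$ is built from a collar of $L$ with handles of index at most $m-k-1$.

**A.2. Embeddings** [Gr]. Let $N$ be an $m$-manifold built from a collar with handles of index at most $k<m$. Consider maps into an $m$-manifold, relative to that collar. By general position, the map from embeddings to immersions is $(m-2k-1)$-connected. By the Smale–Hirsch theorem, the space of immersions is equivalent to the space of maps covered by an isomorphism of tangent bundles.

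Hence, for an open subset $U$ of an $m$-manifold $E$, the square formed by the embeddings and the maps of $N$ into $U$ and into $E$ is $(m-2k-2)$-cartesian.

**A.3. $h$-cobordisms.** Let $H(M)$ be the space of smooth $h$-cobordisms on $M$, trivial along $\partial M$. The connectivity of the stabilization $H(M)\to H(M\times I)$ tends to infinity with $\dim M$ [Ig]. The stable space is a homotopy functor of $M$ that takes highly connected maps to highly connected maps [Ha, Wa].

Thus, if $M$ is $k$-connected of dimension $m$, the connectivities of $H(D^m)\to H(M)$ and $H(D^m)\to\mathcal H$ tend to infinity with $\min(k,m)$.

By [WJR], $\mathcal H\simeq\Omega\mathrm{Wh}^{\rm Diff}(*)$, an infinite loop space. Its homotopy groups in low degrees are [Ro]:

| $q$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| $\pi_q\mathcal H$ | 0 | 0 | $\mathbb Z/2$ | 0 | $\mathbb Z$ | 0 | $\mathbb Z/2$ | 0 |

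Rationally, $\pi_q\mathcal H$ has rank one when $q$ is a positive multiple of $4$, and rank zero otherwise.

**A.4. Sheaves of spaces** [Lu, §§7.2, 7.3.4]. Consider a presheaf on the compact subsets of a manifold. Suppose that it is contractible on the empty set, takes unions of two sets to homotopy fibre products, and is the colimit of its values on neighbourhoods. Then it defines a sheaf of spaces with the same sections on compact sets.

On a manifold, equivalences of sheaves are detected on stalks, and Postnikov towers converge. Locally constant sheaves are the sheaves of sections of fibrations.

**A.5. Microlocal sheaf theory.** We use the following results of [KS]. For coefficients in spectra, see [RS, JT].

- The microsupport of a proper direct image is contained in the image of the horizontal part of the microsupport (Proposition 5.4.4).
- The functor $\mu hom$ is compatible with direct image under a submersion that is proper on the support (Proposition 4.4.7).
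- A transversal direct image of a simple sheaf is simple (§7.5).
- Near a point of a smooth conic Lagrangian, a sheaf microsupported on it is microlocally the tensor product of a simple sheaf and a constant one (§§6.6, 7.5).
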